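# Smooth algebras in Kapranov's noncommutative geometry: a global structure theorem over any ring, and varieties with no smooth thickening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortiñas described Kapranov's $d$-smooth algebras locally, over an algebraically closed field of characteristic zero, as truncated quantizations of a Poisson envelope. We prove a global version over an arbitrary commutative ring, with no finiteness hypothesis and with the same bound on the orders of the bidifferential operators. We then show that these affine models cannot always be glued. Every smooth complex variety of dimension at least three has a blow-up with no NC-smooth thickening, even as an algebroid. In contrast, every surface of general type, and a suitable blow-up of every smooth projective surface, has an NC-smooth thickening.

## 1. Introduction

### Definitions

Let $k$ be a commutative ring. Algebras are associative unital $k$-algebras, and brackets are alternating. The *commutator filtration* of $R$ is the smallest descending filtration by ideals with $F_0=R$, $F_pF_q\subset F_{p+q}$ and $[F_p,F_q]\subset F_{p+q+1}$. Put $R_{ab}=R/F_1R$, and let $NC_d$ be the category of algebras with $F_{d+1}=0$.

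An algebra $R\in NC_d$ is *formally $d$-smooth* if maps out of $R$ lift along surjections in $NC_d$ with nilpotent kernel. Then $R_{ab}$ is a formally smooth commutative algebra. Over a field, one omits "formally" if $R_{ab}$ is essentially of finite type.

The *Poisson envelope* $PA=\bigoplus_{m\ge0}P_mA$ is the universal Poisson algebra receiving a homomorphism from the commutative algebra $A$. We call $m$ the *weight*. One has $P_0A=A$, and the bracket raises weight by one. Put $P_{\le d}A=PA/P_{>d}A$. If $R\in NC_d$ and $R_{ab}=A$, then $A$ generates the Poisson algebra $\operatorname{gr}_FR$, so there is a natural surjection
$$c_R:P_{\le d}A\to\operatorname{gr}_FR .$$

A *star product* on $PA$ is an associative product $f\star g=\sum_{p\ge0}B_p(f,g)$ on $\prod_mP_mA$, with unit $1$, where $B_p$ is $k$-bilinear, raises weight by $p$, and
$$B_0(f,g)=fg,\qquad B_1(f,g)-B_1(g,f)=\{f,g\}.$$
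Following [GR], it is *natural* if each $B_p$ is a differential operator on $PA$ of order $\le p$ in each argument.

Finally, $L(M)=\bigoplus_{m\ge 0}L_m(M)$ is the free $A$-Lie algebra on an $A$-module $M=L_0(M)$, and $L_+=\bigoplus_{m\ge1}L_m$.

### Previous results

Kapranov [K1] proved that a finitely generated smooth commutative $\mathbb C$-algebra has a $d$-smooth thickening $R$, unique up to isomorphism, and that $c_R$ is bijective.

Cortiñas [C, Theorems 2.5 and 3.4] worked over an algebraically closed field of characteristic zero, with $A$ smooth and essentially of finite type. He proved the converse. He also showed that, *after localization at a maximal ideal*, $R$ is given by a natural star product depending on a system of parameters. He proved $PA\cong S_A(L_+\Omega^1_A)$ for local $A$ and left the global case open.

Polishchuk and Tu [PT] built a global Fedosov-type model from a torsion-free connection on a smooth variety in characteristic zero. They also gave a smoothness criterion in terms of another filtration [PT, Corollary 2.3.15].

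Non-affine varieties known to have NC-smooth thickenings include Grassmannians and flag varieties [K1], and abelian varieties and compact ball quotients [PT]. Dyer and Polishchuk [DP] constructed *algebroid* thickenings of certain moduli spaces. Obstruction theories appear in [K1, O]. However, [DP, Introduction] records that no smooth scheme was known to lack an NC-smooth thickening, and asks which ones have algebroid thickenings. I know of no later example.

### Results

**Theorem A.** *Let $k$ be any commutative ring and $A$ any formally smooth commutative $k$-algebra.*

**(a)** *$PA$ has a natural star product $\star$.*

**(b)** *$PA\cong S_A(L_+\Omega^1_{A/k})$ as graded $A$-algebras.*

**(c)** *For every $d\geq 0$ and every $R\in NC_d$ with $R_{ab}=A$, the following are equivalent:*

1. *$R$ is formally $d$-smooth;*
2. *$c_R$ is bijective;*
3. *$R\cong(P_{\le d}A,\star)$ by an isomorphism inducing the identity on $A$;*
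4. *the single map $P_dA\to F_dR$ is injective.*

Thus the structure theorem of [C] holds without localization and without hypotheses on the base ring or on finiteness. To my knowledge, (a) and the resulting global form of (3) are new even over $\mathbb C$. In the setting of [C], (b) can also be obtained by splitting the filtration of [C, Theorem 1.6].

The next two theorems concern gluing these algebras over a complex variety.

**Theorem B.** *Let $X$ be a smooth complex variety containing $Z\cong\mathbb P^2$ with normal bundle $\bigoplus_i\mathcal O(m_i)$. Assume that the normal sequence of $Z$ splits, which is automatic if no $m_i$ equals $3$. If $X$ has a $2$-smooth thickening, or merely a $2$-smooth algebroid thickening, then $|m_i|\le1$ for all $i$.*

*Consequently the toric Fano threefold $\mathbb P(\mathcal O_{\mathbb P^2}\oplus\mathcal O_{\mathbb P^2}(2))$ has no such thickening. Every smooth variety of dimension $\ge3$ has none after two suitable blow-ups along smooth centres.*

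The bound cannot be lowered, since $\mathbb P^3$ has an NC-smooth thickening.

**Theorem C.** *Let $X$ be a smooth projective complex surface.*

**(a)** *If $X$ is of general type, it has an NC-smooth thickening.*

**(b)** *In all cases, there is a blow-up $X'$ of $X$ at finitely many points such that every smooth projective surface with a birational morphism to $X'$ has an NC-smooth thickening.*

A smooth curve is its own NC-smooth thickening. Hence all sufficiently high smooth projective models of a complex function field have NC-smooth thickenings **if and only if** its transcendence degree is at most two. We do not decide whether every surface, for example every K3 surface, has one.

## 2. Proof of Theorem A

Let $C$ be a commutative algebra. A $k$-linear map $D:M\to N$ of $C$-modules has *order $\le r$ over $C$* if all its $(r+1)$-fold commutators with elements of $C$ vanish. We use three standard facts, valid over any ring.

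* **(D1)** Orders add under composition. For operators $C\to C$ of orders $\le r$ and $\le s$, the commutator has order $\le r+s-1$.
* **(D2)** If $D$ has order $\le r$ and $I$ is an ideal, then $D(I^{n+r}M)\subset I^nN$.
* **(D3)** If $D:C\to N$ has order $\le r$, its *symbol* $\sigma_rD(f_1,\dots,f_r)=[\dots[D,f_1],\dots,f_r](1)$ is a symmetric multiderivation. It vanishes exactly when $D$ has order $\le r-1$.

On a polynomial ring $k[Y]$, define $\partial^{[\beta]}Y^\alpha=\binom\alpha\beta Y^{\alpha-\beta}$. Any sum $\sum_{|\beta|=r}c_\beta\partial^{[\beta]}$ is finite on each polynomial and has order $\le r$. Its symbol takes the value $c_\beta$ on the variables making up $Y^\beta$.

Write $P=PA$. We first quantize a free Poisson algebra, then pass to $P$ by a retraction, and finally reduce the orders of the operators.

### 2.1. The free case

Choose a presentation $A=S/I$ with $S=k[V]$, where $V$ is a set. The free Lie ring on $V$ has an ordered $\mathbb Z$-basis $Y\supset V$ whose elements are homogeneous in length [Bou, II.2]. Then $Q=k[Y]$ is the Poisson envelope of $S$. The weight of a monomial is its total length minus its number of factors.

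By the Poincaré–Birkhoff–Witt theorem [Bou, I.2.7], ordered monomials identify $Q$ with $k\langle V\rangle$. The resulting product $*$ on $Q$ preserves length. Its part $B_p$ that lowers the number of factors by $p$ therefore raises weight by $p$, and $*$ is a star product.

**Lemma 1.** *The product $*$ is natural.*

*Proof.* First let $k=\mathbb Z$. The PBW identification respects the coproducts $\Delta$ for which the elements of $Y$ are primitive. So for $y\in Y$ the operator $\lambda=y*(-)$ is a coderivation. Let $\mathrm{pr}$ be the projection onto the span of $Y$, and put
$$\lambda'=\sum_\beta \mathrm{pr}(\lambda Y^\beta)\,\partial^{[\beta]}.$$
Since $\Delta f=f(Y'+Y'')$ and the coefficients are linear, $\lambda'$ is also a coderivation. Moreover $\mathrm{pr}\,\lambda'=\mathrm{pr}\,\lambda$. By induction on the polynomial degree of $f$, the element $(\lambda-\lambda')f$ is primitive, hence linear, hence zero.

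Thus $B_p(y,-)$ is the part of $\lambda'$ with $|\beta|=p$. This formula persists over any $k$, so $B_p(y,-)$ has order $\le p$. An ordered monomial $f$ equals $y_1*\dots*y_r$, so $B_p(f,-)$ has order $\le p$ by (D1). The same argument applies to right multiplication. ∎

### 2.2. A star product on $P$

Put $\widehat Q=\bigoplus_m\varprojlim_nQ_m/I^nQ_m$, with the inverse limit topology in each weight. By (D2), the product, the bracket and the $B_p$ extend continuously to $\widehat Q$. Their identities and order bounds persist by density.

The Poisson surjection $Q\to P$ kills $IQ$, so it extends to $\pi:\widehat Q\to P$. Formal smoothness gives an algebra section $A\to\widehat Q_0$. This extends to a graded Poisson map $\iota:P\to\widehat Q$ with $\pi\iota=1$. Identify $P$ with $\iota P$, and let $\epsilon=\iota\pi$ be the projector onto it.

Call a star product on $P$ *differential* if, for each $d$, the operators $f\star(-)$ on $P_{\le d}$ have order over $A$ bounded independently of $f$.

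**Lemma 2.** *$P$ has a differential star product.*

*Proof.* Fix $d$ and put $E=(\widehat Q_{\le d},*)$. Define an algebra map $\phi:(Q,*)=k\langle V\rangle\to E$ by $\phi(x)=\epsilon(x)$ for $x\in V$. Commutators in $E$ have Poisson brackets as leading terms. Applying this to elements of $Y$, and then taking ordered products, gives $\phi=\sum_{p\ge0}\phi_p$, where $\phi_p$ raises weight by $p$ and $\phi_0=\epsilon$.

Let $S$ act on $E$ through $\epsilon$ and the commutative product. For $a\in S$, the identity $\phi(a*f)=\phi(a)*\phi(f)$ yields
$$\phi_p(af)-\epsilon(a)\phi_p(f)=\sum_{\substack{i+j+l=p\\ j<p}}B_l(\phi_ia,\phi_jf)-\sum_{i<p}\phi_iB_{p-i}(a,f).$$
By induction on $p$ and Lemma 1, the right side is a differential operator in $f$ of order bounded independently of $a$. Hence $\phi$ has some finite order $r$ over $S$.

Since $\epsilon(I)=0$, (D2) shows that $\phi$ kills $I^{r+1}Q$. It therefore extends to a continuous filtered algebra endomorphism $\phi$ of $E$ with $\operatorname{gr}\phi=\epsilon$. By density it has order $\le r$ over $\widehat Q_0$, which acts on the target through $\epsilon$. As $\epsilon$ fixes $A$, it has order $\le r$ for the ordinary $A$-module structure of $E$.

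Since $\epsilon^2=\epsilon$, we have $(\phi^2-\phi)^{d+1}=0$. Choose $q\in\mathbb Z[z]$ with
$$q\equiv0\pmod{z^{d+1}},\qquad q\equiv1\pmod{(z-1)^{d+1}}.$$
Then $q(\phi)$ is a filtered projector, and its image $U$ equals $\phi^n(E)$ for all $n>d$. In particular $U$ is a subalgebra. Also $\operatorname{gr}q(\phi)=\epsilon$, so $\operatorname{gr}U=P_{\le d}$. Thus $t=\epsilon|_U:U\to P_{\le d}$ induces the identity on associated graded modules and is bijective. Define
$$f\star g=t(t^{-1}f*t^{-1}g).$$
These products are compatible as $d$ varies and define a star product.

Let $s=q(\phi)|_{P_{\le d}}$. Then $ts=1-\nu$, where $\nu$ raises the filtration and has finite order over $A$. So $t^{-1}=s(1+\nu+\dots+\nu^d)$ has finite order as a map into $E$. Hence $\star$ is differential. ∎

### 2.3. Reducing the orders

**Lemma 3.** *Let $M$ be a graded $P$-module and $\theta:P^n\to M$, $n\ge1$, a symmetric multiderivation raising weight by $p$. There is an operator $D:P\to M$ of order $\le n$, raising weight by $p$, with $D(1)=0$ and $\sigma_nD=\theta$.*

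*Proof.* For $Y^\beta=y_1\cdots y_n$ put $\theta_\beta=\theta(\pi y_1,\dots,\pi y_n)$. Define $D':Q\to M$ by $D'f=\sum_{|\beta|=n}\pi(\partial^{[\beta]}f)\theta_\beta$. Its symbol agrees with $\theta\circ\pi$ on variables, hence everywhere. By (D2), $D'$ kills $I^{n+1}Q$, so it extends continuously to $\widehat Q$, with symbol $\theta\circ\pi$. Take $D=D'\iota$. ∎

*Proof of Theorem A(a).* Start with the star product of Lemma 2, now written $\sum B_p$, and put $\ell_p(f)=B_p(f,-)$. Suppose that every $\ell_p(f)$ has order $\le p$ on the ring $P_{\le d-1}$. This holds for $d=1$. We will achieve the same on $G=P_{\le d}$, without changing the product on $P_{\le d-1}$.

A filtration-preserving operator on $G$ of order $\le r$ over $A$ has order $\le r+d$ over $G$. Indeed, among $r+d+1$ homogeneous elements, either $r+1$ lie in $A$ or $d+1$ have positive weight. So the $\ell_p(f)$ have uniformly bounded order over $G$.

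Fix $1\le p\le d$. Suppose that all $\ell_i(f)$ with $i<p$ have order $\le i$ over $G$, and that all $\ell_p(f)$ have order $\le N$, where $N>p$. Associativity gives
$$[\ell_p(f),g]-[\ell_p(g),f]=\sum_{i=1}^p\ell_{p-i}\big(B_i(f,g)-B_i(g,f)\big)-\sum_{0<i<p}[\ell_i(f),\ell_{p-i}(g)].$$
By (D1), the right side has order $\le p-1\le N-2$. Taking $N-1$ further commutators shows that
$$\theta(f_0,\dots,f_N)=\sigma_N(\ell_p(f_0))(f_1,\dots,f_N)$$
is symmetric in $f_0,f_1$. By (D3), it is then a symmetric multiderivation in all $N+1$ arguments. It takes values in the ideal $P_d\subset G$, because $\ell_p(f_0)$ has order $\le p<N$ modulo $P_d$.

Lemma 3, with $M=P_d$, gives an operator $D$ of order $\le N+1$ with symbol $\theta$. Its only nonzero component is $P_{d-p}\to P_d$, so $D^2=0$. Replace the star product on $P$ by
$$f\star'g=(1-D)\big((1+D)f\star(1+D)g\big).$$
This is again a differential star product, and it is unchanged on $P_{\le d-1}$. On $G$ we have $\ell_i'=\ell_i$ for $i<p$, and
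$$\ell_p'(f)=\ell_p(f)-[D,f]+D(f).$$
The symbols of order $N$ cancel, so $\ell'_p(f)$ has order $\le N-1$.

Repeat until $N=p$, successively for $p=1,\dots,d$, and then increase $d$. Each truncation changes only finitely often. In the limit we obtain a star product for which $\ell_p(f)$ has order $\le p$ on $P$.

Finally put $r_p(g)=B_p(-,g)$. Left and right multiplications commute, so
$$[r_p(g),f]=-\sum_{i<p}[r_i(g),\ell_{p-i}(f)].$$
By induction and (D1), $r_p(g)$ has order $\le p$. ∎

### 2.4. Proof of Theorem A(b)

Write $\Omega=\Omega^1_{A/k}$ and $P_+=P_{>0}$. The module $\Omega$ is projective. So is each $L_m\Omega$, being a retract of $L_m$ of a free module.

Let $\delta:P\to A\otimes_P\Omega^1_{P/k}=\Omega\oplus P_+/P_+^2$ be the universal derivation. Brackets lie in $P_+$, so $(f,g)\mapsto\delta\{f,g\}$ is a biderivation. Hence $[\delta f,\delta g]=\delta\{f,g\}$ makes the target an $A$-Lie algebra. We obtain a canonical map
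$$L_+\Omega\to P_+/P_+^2,\qquad[da_0,[\dots,da_m]]\mapsto\{a_0,\{\dots,a_m\}\}.$$
It is onto, because these brackets generate $P$ over $A$. By projectivity it lifts to a graded map $L_+\Omega\to P_+$. This gives a surjection of graded $A$-algebras $\Phi:S_A(L_+\Omega)\to P$.

Let $W$ be the $A$-linear Poisson algebra $S_A(L\Omega)$, completed in each weight with respect to length. By formal smoothness there is a $k$-algebra map $A\to W_0=\prod_jS^j_A\Omega$ of the form $a\mapsto a+da+\cdots$. It extends to a Poisson map $P\to W$. Setting $L_0\Omega$ to zero gives a graded $A$-algebra map $\Psi:P\to S_A(L_+\Omega)$. For $m\geq1$,
$$\Psi\{a_0,\{\dots,a_m\}\}=[da_0,[\dots,da_m]]+(\text{terms of weight }m\text{ and length}>m+1).$$
The extra terms have at least two factors. So $\Psi\Phi-1$ increases the number of factors and is nilpotent in each weight. Thus $\Phi$ is injective. ∎

The proof also gives a *canonical* isomorphism for the $P_+$-adic filtration, as in [C, Theorem 1.6]:
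$$\operatorname{gr}_{P_+}P\cong S_A(L_+\Omega).\tag{2.1}$$

### 2.5. Proof of Theorem A(c)

Put $U=(P_{\le d},\star)$. Its weight filtration satisfies $F_mU\subset U_{\ge m}$. Since $A$ generates $P$ as a Poisson algebra, $U_{\ge m}=F_mU+U_{\ge m+1}$. By descending induction the two filtrations agree. So $U\in NC_d$ and $c_U$ is the identity. This proves (3)⇒(2).

(1)⇒(3). Lift $R\to A$ to $f:R\to U$. Then $\operatorname{gr}f\circ c_R=c_U$, and $c_R$ is onto. So $\operatorname{gr}f$ is bijective, and hence so is $f$.

(2)⇒(1). It suffices to lift along surjections with square-zero kernel $K$. Filtering $K$ by the ideals $K\cap F_j$, we may also assume it is central. After pulling back, we must split a surjection $E\to R$ in $NC_d$ with central square-zero kernel $M$.

The kernel of $E_{ab}\to A$ is the image of $M$, so this map has an algebra section. Let $E'\subset E$ be the preimage of the image of that section. Then $E=E'+M$. Since $M$ is a central ideal, $[E,E]=[E',E']$ and $M[E,E]=0$. Hence $F_1E'=F_1E$ and $E'_{ab}=A$. The bijection $c_R$ factors through the surjection $c_{E'}$, so $\operatorname{gr}E'\to\operatorname{gr}R$ is bijective. Thus $E'\to R$ is an isomorphism, which gives the splitting.

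(2)⇔(4). Assume (4), put $J=\ker c_R$, and localize at a prime of $A$. Projective modules over local rings are free. If $\Omega$ has rank $\le1$ there, then $P_+=0$ by (b), and $J=0$. Otherwise $P$ is a polynomial ring over $A$ with a variable $z$ of weight one. Then $z^{d-m}J_m\subset J_d=0$ forces $J_m=0$. The converse is trivial. ∎

## 3. Gluing

From now on $k=\mathbb C$, and $X$ is a smooth variety with tangent, cotangent and canonical bundles $T,\Omega,K$.

By Ore localization, a $d$-smooth algebra defines a sheaf on the spectrum of its abelianization. A *$d$-smooth thickening* of $X$ is a sheaf of algebras with abelianization $\mathcal O_X$ that is locally of this form. On affine varieties, thickenings and their isomorphisms are the same as those of the coordinate ring [K1, §2]. An *NC-smooth thickening* is a compatible tower of $d$-smooth ones. An *algebroid thickening* is a Zariski stack of $\mathbb C$-linear categories, locally nonempty and with all objects locally isomorphic, whose endomorphism sheaves are thickenings [DP].

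Let $\mathcal P_d=P_d\mathcal O_X$. By (2.1), for $d\geq1$ it is filtered by direct summands of bundles $\Omega^{\otimes n}$ with $n\ge d+1$. Moreover $\mathcal P_1=\Omega^2\subset\Omega^{\otimes2}$, and there is an exact sequence
$$0\to S^2(\Omega^2)\to\mathcal P_2\xrightarrow{\ \lambda\ }L_2\Omega\to0,\tag{3.1}$$
where $L_2\Omega$ is a direct summand of $\Omega^{\otimes3}$.

A *gluing datum of order $d\ge1$* consists of a finite affine cover $(U_i)$, $d$-smooth thickenings $\mathcal R_i$ of the $U_i$, and isomorphisms $g_{ij}:\mathcal R_j\to\mathcal R_i$ on overlaps satisfying the cocycle condition modulo $F_d$. By Theorem A(c), every $(d-1)$-smooth thickening lifts to such a datum.

The automorphisms of $\mathcal R_i$ that are trivial modulo $F_d$ are $1+o$, with $o\in\operatorname{Der}(\mathcal O,\mathcal P_d)=T\otimes\mathcal P_d$. They commute with all isomorphisms of thickenings, since those act trivially on $\operatorname{gr}_F$. Hence
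$$g_{ij}g_{jl}=(1+o_{ijl})g_{il}$$
defines a class $o\in H^2(X,T\otimes\mathcal P_d)$. If $o=0$, the $g_{ij}$ can be corrected, without change modulo $F_d$, to define a $d$-smooth thickening.

We write cohomology classes valued in multilinear maps using dummy arguments $u,v,w$. Compositions are cup products, with the inner factor first. For $\mu\in H^1(X,\mathcal Hom(T\otimes T,T))$ put
$$\operatorname{As}(\mu)(u,v,w)=\mu(\mu(u,v),w)+\mu(u,\mu(v,w)).$$
The Atiyah class $\operatorname{at}(E)\in H^1(\mathcal Hom(T\otimes E,E))$ of a bundle $E$ is the class of $\nabla_j-\nabla_i$, for local connections $\nabla_i$.

The class $\mu$ below and its associator are due to Kapranov [K1, §4], [K2, §4.7]. We include a proof, using Taylor maps as in [PT], since we also need the algebroid case.

**Lemma 4.** *A gluing datum of order two gives a class $\mu$ with*
$$\mu(u,v)+\mu(v,u)=\operatorname{at}(T)(u,v),\tag{3.2}$$
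$$\operatorname{As}(\mu)=\lambda(o)\quad\text{in }H^2(X,T\otimes\Omega^{\otimes3}).\tag{3.3}$$
*Every class $\mu$ satisfying (3.2) arises in this way.*

*Proof.* Let $\mathbb T=\bigoplus_{n\le3}\Omega^{\otimes n}$ be the truncated tensor algebra over $\mathcal O$. Its sections lie in $NC_2$. By smoothness there are algebra maps
$$\tau_i:\mathcal R_i\to\mathbb T|_{U_i},\qquad\tau_i(r)=\bar r+d\bar r+q_i(r)+\cdots,$$
where $\bar r$ is the abelianization of $r$ and $q_i(r)\in\Omega^{\otimes2}$. On $F_1/F_2$, the map $q_i$ is the inclusion $\Omega^2\subset\Omega^{\otimes2}$. On $F_2$, we have $\tau_i=\lambda$.

On an affine open subset of $U_i$, let $A$ and $R$ be the sections of $\mathcal O$ and $\mathcal R_i$, and put $J=\ker(A\otimes R\to A)$. The derivation $r\mapsto1\otimes r-\bar r\otimes1$ into $J/J^2$ gives surjections $\Omega^{\otimes n}\to J^n/J^{n+1}$. For $n\le3$, their composites with the maps induced by $\tau_i$ are identities. So $\tau_i$ induces $(A\otimes R)/J^4\cong\mathbb T$.

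Consequently $\tau_ig_{ij}=G_{ij}\tau_j$ for a unique $\mathcal O$-algebra automorphism $G_{ij}$ of $\mathbb T$. On $\Omega$, write $G_{ij}=1+m_{ij}+n_{ij}$, with $m_{ij}$ valued in $\Omega^{\otimes2}$ and $n_{ij}$ in $\Omega^{\otimes3}$. The equation $G_{ij}G_{jl}=(1+\lambda o_{ijl})G_{il}$ says that $m$ is a cocycle and that
$$n_{ij}+n_{jl}-n_{il}+(m_{ij}\otimes1+1\otimes m_{ij})m_{jl}=\lambda o_{ijl}.$$
Let $\mu$ be the class dual to $m$. Then (3.3) holds.

Let $t$ denote the flip of $\Omega^{\otimes2}$. The map $H_i=q_i+tq_i$ kills $F_1$ and satisfies
$$H_i(ab)=aH_i(b)+bH_i(a)+da\otimes db+db\otimes da.$$
So $\nabla_i(da)=H_i(a)$ defines a connection on $\Omega|_{U_i}$. Since $q_ig_{ij}=q_j+m_{ij}d$, we get $\nabla_i-\nabla_j=m_{ij}+tm_{ij}$. Dualizing gives (3.2).

Finally, $\mathcal O\oplus\mathcal P_1$ with the product $fg+\frac12\{f,g\}$ is a $1$-smooth thickening. Twisting its gluing maps by a $1$-cocycle in $T\otimes\Omega^2$, and lifting again to order two, adds that cocycle to $m$. Thus $\mu$ can be changed by an arbitrary antisymmetric class. ∎

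**Lemma 5.** *If $X$ has a $2$-smooth algebroid thickening, there are $\mu$ satisfying (3.2) and $\omega\in H^2(X,\Omega^2)$ with*
$$\operatorname{As}(\mu)(u,v,w)=\omega(u,v)w-\omega(v,w)u.\tag{3.4}$$

*Proof.* The abelianized algebroid defines a Zariski $\mathcal O^*$-gerbe. The flasque resolution of $\mathcal O^*$ by rational functions and divisors gives $H^2(X,\mathcal O^*)=0$. So the gerbe has a global object $\xi$.

Choose lifts $\xi_i$ of $\xi$ on an affine cover. On an overlap, the isomorphisms $\xi_j\to\xi_i$ lifting the identity of $\xi$ form a torsor under the additive sheaf $F_1$. This sheaf is an extension of coherent sheaves and the overlap is affine, so the torsor has a section $f_{ij}$.

Write $f_{ij}f_{jl}=(1+w_{ijl})f_{il}$ with $w_{ijl}\in F_1$. The images $\omega_{ijl}\in F_1/F_2=\Omega^2$ form a cocycle. Conjugation by the $f_{ij}$ is a gluing datum with $o_{ijl}=\{\omega_{ijl},-\}$. Thus $\lambda o_{ijl}$ sends $da$ to $\omega_{ijl}\otimes da-da\otimes\omega_{ijl}$. Apply (3.3). ∎

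We will use one computation twice. For $h\in H^1(\Omega)$ write $h_u=h(u)$, so that $h_uh_v=-h_vh_u$. If $\nu(u,v)=\alpha h_uv+\beta h_vu$ with $\alpha,\beta\in\mathbb C$, then
$$\begin{aligned}\nu(\nu(u,v),w)&=\alpha^2h_uh_vw+\alpha\beta(h_uh_wv+h_vh_uw)+\beta^2h_vh_wu,\\ \nu(u,\nu(v,w))&=\alpha^2h_vh_uw+\alpha\beta(h_vh_wu+h_wh_uv)+\beta^2h_wh_vu.\end{aligned}$$
Adding,
$$\operatorname{As}(\nu)=-\alpha\beta\,(h_uh_vw-h_vh_wu).\tag{3.5}$$
On a surface, the class in parentheses has trace $3h_uh_v$ with respect to $w$. So it is nonzero whenever $h^2\ne0$.

## 4. Proof of Theorem B

Take $\mu$ and $\omega$ from Lemma 5 and restrict them to $Z$. Write $T|_Z=T_Z\oplus N$ and $h=\operatorname{at}(\mathcal O(1))$. On $\mathbb P^2$, line bundles have no $H^1$, and
$$H^1(\Omega_Z)=\mathbb Ch,\qquad H^1(\Omega_Z(j))=0\ \ (j\neq0),\qquad H^2(\Omega_Z^2)=\mathbb Ch^2\neq 0.$$
Since $T_Z=\Omega_Z(3)$, this also justifies the automatic splitting asserted in the theorem.

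We have $\operatorname{at}(T_Z)(u,v)=h_uv+h_vu$. Indeed, the flat connections of the standard charts have the same unparametrized geodesics, so they differ by tensors $\vartheta(u)v+\vartheta(v)u$. Taking traces identifies the class of $\vartheta$ with $h$.

For $u\in T_Z$ and $v\in T|_Z$, the right side of (3.2) is $\operatorname{at}(T_Z)\oplus\operatorname{at}(N)$. We examine the components of $\mu$.

* The component $T_Z\otimes T_Z\to N$ is zero. Its symmetric part vanishes by (3.2), and its antisymmetric part lies in $H^1(N(-3))=0$.

* In rank two, antisymmetric maps $T_Z\otimes T_Z\to T_Z$ are uniquely of the form $\eta(u)v-\eta(v)u$, with $\eta\in\Omega_Z$. So the component $T_Z\otimes T_Z\to T_Z$ is $\alpha h_uv+\beta h_vu$, with $\alpha+\beta=1$.

* The components $T_Z\otimes N\to N$ and $N\otimes T_Z\to N$ lie in $H^1(\Omega_Z\otimes\mathcal End N)$. They are therefore $h\Lambda$ and $h\Lambda'$, for constant matrices $\Lambda,\Lambda'$ preserving each isotypic summand $\mathcal O(m)^{\oplus r}$. On that summand, (3.2) gives $\Lambda+\Lambda'=m$.

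On $T_Z$ write $\omega(u,v)=c\,h_uh_v$. The component $T_Z^{\otimes3}\to T_Z$ of (3.4), together with (3.5), gives $c=-\alpha\beta$.

Now take the components $T_Z\otimes T_Z\otimes N\to N$ and $N\otimes T_Z\otimes T_Z\to N$ of (3.4). Every term involving an unlisted component of $\mu$ also contains the zero component $T_Z\otimes T_Z\to N$. We obtain
$$(\alpha-\beta)\Lambda-\Lambda^2=c,\qquad\Lambda'^2+(\alpha-\beta)\Lambda'=-c.$$
Equivalently,
$$(\Lambda-\alpha)(\Lambda+\beta)=0,\qquad(\Lambda'+\alpha)(\Lambda'-\beta)=0.$$
On $\mathcal O(m)^{\oplus r}$, an eigenvector of $\Lambda$ is also an eigenvector of $\Lambda'=m-\Lambda$. Hence
$$m\in\{\alpha,-\beta\}+\{-\alpha,\beta\}=\{-1,0,1\}.$$

This proves the first assertion. The threefold in the statement has a section with normal bundle $\mathcal O(-2)$, so it has no thickening.

If $\dim X=n\ge3$, blow up a point, and then a hyperplane of the exceptional divisor. The strict transform of that divisor is $\mathbb P^{n-1}$, with normal bundle $\mathcal O(-2)$. A plane in it has normal bundle an extension of $\mathcal O(-2)$ by $\mathcal O(1)^{\oplus(n-3)}$. This extension splits, so the first assertion applies. ∎

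## 5. Proof of Theorem C

Let $X$ be a smooth projective surface. Consider the condition
$$H^0(X,S^aT\otimes K^c)=0\quad\text{whenever }a\ge0\text{ and }a>2c.\tag{V}$$

**Proposition 6.** *Assume (V). If $H^0(\mathcal End\,T)=\mathbb C$, or if $T$ is a sum of two line bundles, then $X$ has an NC-smooth thickening.*

*Proof.* The space $H^2(T\otimes\Omega^{\otimes n})$ is dual to $H^0(T^{\otimes n}\otimes\Omega\otimes K)$. The latter bundle is a sum of bundles $S^aT\otimes K^c$ with $a-2c=n-3$. So (V) gives $H^2(T\otimes\Omega^{\otimes n})=0$ for $n\ge4$.

Hence $H^2(T\otimes\mathcal P_d)=0$ for $d\ge3$, and every $2$-smooth thickening extends to all orders. Also, by (3.1), the map $\lambda:H^2(T\otimes\mathcal P_2)\to H^2(T\otimes\Omega^{\otimes3})$ is injective. By Lemma 4, it remains to find a solution $\mu$ of (3.2) with $\operatorname{As}(\mu)=0$. One solution of (3.2) is $\mu_0=\frac12\operatorname{at}(T)$.

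Suppose $H^0(\mathcal End\,T)=\mathbb C$. Since $L_2\Omega=\Omega\otimes K$, Serre duality shows that $H^2(T\otimes L_2\Omega)$ is a line. Let $h$ be an ample class and put $\nu(u,v)=h_uv-h_vu$. By Lemma 4, the polynomial $t\mapsto\operatorname{As}(\mu_0+t\nu)$ takes values in this line. Its coefficient of $t^2$ is $\operatorname{As}(\nu)$, which is nonzero by (3.5). So it has a root.

Suppose $T=M_1\oplus M_2$. The class $\mu_0$ is symmetric and preserves the summands in its second argument. Its only components are therefore
$$\gamma_s\in H^1(\mathcal Hom(M_s\otimes M_s,M_s))=H^1(M_s^{-1}),\qquad s=1,2.$$
The components $2\gamma_s^2\in H^2(M_s^{-2})$ of $\operatorname{As}(\mu_0)$ vanish by graded commutativity. ∎

### Proof of (a)

We follow Bogomolov's instability method. We use his theorem that an invertible subsheaf of $\Omega^1_X$ has Iitaka dimension at most one [B].

Let $s\neq0$ be a section of $S^aT\otimes K^c$ with $a\ge2c$. At the generic point it is a binary form of degree $a$. We claim that it has no linear factor of multiplicity $i>a/2$.

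Such a factor would be unique, hence defined over $\mathbb C(X)$. Off a finite set it would give an exact sequence $0\to L\to T\to M\to0$, where $L,M$ are line bundles on $X$ with $L\otimes M=K^{-1}$. Then $s$ induces a nonzero section of
$$L^i\otimes M^{a-i}\otimes K^c=M^{a-2i}\otimes K^{c-i}.$$
Since $i>c$ and $K$ is big, $M^{-1}$ is big. But $M^{-1}\subset\Omega$, contradicting Bogomolov's theorem. This proves the claim.

Now let $a>2c$. The case $a=0$ is impossible because $K$ is big. For $a>0$, an $SL_2$-invariant of degree $r>0$, evaluated on $s$, is a section of $K^{r(c-a/2)}$ and so vanishes. By Hilbert's description of null binary forms, $s$ has a factor of multiplicity $>a/2$. This contradicts the claim and proves (V).

Finally, a nonzero traceless endomorphism of $T$ is a section of $S^2T\otimes K$. By the claim it has no double factor, so its determinant is a nonzero constant. Its eigenbundles then split $T$. Thus Proposition 6 applies whether or not such an endomorphism exists. ∎

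### Proof of (b)

Choose a very ample $H$ such that $\Omega(H)$ and $K^{\pm1}(H)$ are globally generated. Let $X'$ be the blow-up of the $49H^2$ base points of a general pencil in $|7H|$. We show that
$$H^0(X',S^aT_{X'}\otimes K_{X'}^c)=0\quad\text{if }a\ge0,\ a\ge2c,\ (a,c)\ne(0,0).\tag{5.1}$$
This includes (V) and the vanishing of traceless endomorphisms. By Hartogs' theorem, sections of these bundles descend along birational morphisms of smooth projective surfaces. So (5.1) passes to all higher models, and Proposition 6 finishes the proof.

Suppose $s\ne0$ is a section as in (5.1), and regard it also as a section on $X$. Choose coordinates $x,y$ at a base point, and let $\xi,\eta$ be the corresponding fibre coordinates on the cotangent bundle. Write
$$s=\varphi(x,y;\xi,\eta)\,(dx\wedge dy)^c.$$
Let $\varphi_j\ne0$ be the part of $\varphi$ of lowest degree $j$ in $x,y$, and expand
$$\varphi_j(1,v;\xi,\eta)=\sum_i\psi_i(v)(\xi+v\eta)^i\eta^{a-i}.$$

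In the chart $x=u$, $y=uv$ of the blow-up, the fibre coordinates are $\xi'=\xi+v\eta$ and $\eta'=u\eta$, and $dx\wedge dy=u\,du\wedge dv$. The coefficient of $\xi'^i\eta'^{a-i}$ in $s$ is therefore
$$u^{c+j-a+i}\big(\psi_i(v)+O(u)\big).$$
Regularity forces $\psi_i=0$ for $i<a-c-j$. So $\varphi_j(1,v;\xi,\eta)$ has at least $a-c-j$ factors $\xi+v\eta$. Its degree in $v$ is at most $j$, whence $j\ge(a-c)/2$. Put $r=a+|c|>0$. Since $a\ge2c$, we get $j\ge r/6$.

By the choice of $H$, the bundle $S^aT\otimes K^c$ embeds in a sum of copies of $\mathcal O(rH)$. So some $D\in|rH|$ has multiplicity $\ge r/6$ at every base point. Intersect $D$ with an irreducible member of the pencil not contained in it. This gives $7rH^2\ge49H^2\cdot r/6$, which is false. ∎
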